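\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Sol}{\mathcal E}
\newcommand{\St}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Traveling waves of the ILW equation]{Classification of all the traveling waves of the intermediate long wave equation}
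\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the intermediate long wave equation
\[
\p_tu=\p_x\big(D\coth(\delta D)u-\delta^{-1}u-u^2\big),\qquad x\in\R,\quad D=-i\p_x,
\]
at an arbitrary depth $\delta>0$. First, we prove that every traveling wave is a constant or, up to the symmetries of the equation, Joseph's solitary wave or an explicit elliptic wave. No decay, periodicity, symmetry, sign or boundedness is assumed. Second, we count the waves with a given speed and constant of integration, and we classify the solutions of the associated quadratic Neumann problem in a strip under an optimal growth condition. These results are the finite-depth counterpart of the theorem of Amick and Toland on the Benjamin--Ono equation. The proof shows that a Schr\"odinger operator attached to the wave has at most one spectral gap.
\end{abstract}

\maketitle
\tableofcontents

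\section{\textbf{Introduction}}

The traveling waves of the Korteweg--de Vries equation solve an ordinary differential equation, and all of them can be read from a phase portrait. When the dispersion is nonlocal, this reduction is lost. Explicit waves may still be available, but it is hard to decide whether there are others, such as fronts, waves with several humps, or quasi-periodic waves. For the Benjamin--Ono equation, the question was settled by Amick and Toland \cite{AT91}, who found all the bounded traveling waves.

This paper answers the same question for the equation that connects these two models, the \textit{intermediate long wave equation}
\begin{equation}\label{ILW}\tag{ILW}
\p_tu=\p_x(\M u-u^2),\qquad x\in\R .
\end{equation}
Here $u$ is real-valued, $\delta>0$ is the depth, and
\[
\M:=K-\delta^{-1},\qquad K:=D\coth(\delta D),\qquad D:=-i\p_x .
\]

We follow the idea used by Badreddine \cite{Ba23} for the Calogero--Sutherland derivative NLS equation.\footnote{She attributes it in turn to the treatment of the periodic Benjamin--Ono equation by G\'erard and Kappeler \cite[Appendix B]{GK21}.} Along a traveling wave, the two halves of the Lax pair have common eigenfunctions. Comparing the two spectral parameters leaves room for \textbf{at most one open gap}, and an inverse spectral formula then gives the wave explicitly. In \cite{Ba23} the comparison is made in an orthonormal basis of eigenfunctions. A profile with no prescribed behavior at infinity provides no such basis, and we make the comparison on Weyl solutions instead.

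\subsection{Main results}\hfill

\noindent\textbf{Settings and notation.} For $w\in C_c^\infty(\R)$,
\[
\M w(x)=\frac{\pi}{4\delta^2}\ \mathrm{p.v.}\!\int_\R\frac{w(x)-w(y)}{\sinh^2\frac{\pi(x-y)}{2\delta}}\,dy,
\qquad\text{so that}\quad |\M w(x)|\le C\e^{-\pi|x|/\delta}.
\]
We call a real function $u$ \textit{admissible} if
\begin{equation}\label{adm}
u\in L^2_{\rm loc}(\R),\qquad \int_\R|u(x)|\,\e^{-\pi|x|/\delta}\,dx<\infty .
\end{equation}
These conditions serve only to define $u^2$ and $\M u$ as distributions. The function $u(x-ct)$ solves \eqref{ILW} if and only if, for some $b\in\R$,
\begin{equation}\label{profile}
\M u+cu-u^2=b\qquad\text{in }\mathcal D'(\R).
\end{equation}
We introduce the functions
\begin{align}
S_a(x)&:=\frac{a\sin(a\delta)}{\cosh(ax)+\cos(a\delta)}, && 0<a<\frac\pi\delta,\label{Sa}\\
P_{k,\eta}(x)&:=2k\sum_{n\ge1}\frac{\sinh(nk\delta)}{\sinh(nk\eta)}\cos(nkx), && k>0,\ \eta>\delta,\label{Pk}
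\end{align}
and the number
\begin{equation}\label{mk}
m_{k,\eta}:=\frac k2\coth(k\delta)-2k\sum_{n\ge1}\frac{\sinh(2nk\delta)}{\e^{2nk\eta}-1}.
\end{equation}
The function $P_{k,\eta}$ is elliptic, with minimal real period $2\pi/k$. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives, and $\langle f\rangle$ for the mean of a periodic function.

\begin{center}***\end{center}

\begin{theorem}[Characterization of the traveling waves]\label{main}
Let $u$ be admissible and $c\in\R$. Then $u(x-ct)$ solves \eqref{ILW} if and only if $u$ is constant or, for some $\alpha,x_0\in\R$, one of the following holds.
\begin{enumerate}
\item[(i)] $u=\alpha+S_a(\cdot-x_0)$ with $0<a<\pi/\delta$, and $c=2\alpha+\delta^{-1}-a\cot(a\delta)$.
\item[(ii)] $u=\alpha+P_{k,\eta}(\cdot-x_0)$ with $k>0$, $\eta>\delta$, and $c=2\alpha+\delta^{-1}-2m_{k,\eta}$.
\end{enumerate}
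\end{theorem}

\begin{Rq}
The waves (i) and (ii) are classical. The new statement is that the list is complete. In particular, \eqref{ILW} has no traveling front, no traveling wave with oscillating tails other than (ii), and no nonperiodic quasi-periodic traveling wave. No secondary branch bifurcates from the periodic waves, whatever the period.
\end{Rq}

Next, we fix the two parameters in \eqref{profile} and describe the whole set of solutions.

\begin{theorem}[Number of waves]\label{count}
Let $b,c\in\R$ and $d:=c^2-4b$. If $d<0$, then \eqref{profile} has no admissible solution. If $d=0$, the only one is $c/2$. If $d>0$, the admissible solutions are, up to translation, exactly:
\begin{enumerate}
\item[(i)] the two constants $(c\pm\sqrt d)/2$;
\item[(ii)] one solitary wave, for which $\delta^{-1}-a\cot(a\delta)=\sqrt d$;
\item[(iii)] one wave of minimal period $2\pi/k$ for each $k>0$ with $k\coth(k\delta)-\delta^{-1}<\sqrt d$.
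\end{enumerate}
\end{theorem}

Since $K$ is a Dirichlet-to-Neumann operator of the strip $\R\times(0,\delta)$, equation \eqref{profile} corresponds to the boundary value problem
\begin{equation}\label{Neumann}
\begin{cases}
\p_x^2\Phi+\p_y^2\Phi=0, & 0<y<\delta,\\
\Phi=0,& y=0,\\
\p_y\Phi=\Phi^2+(\delta^{-1}-c)\Phi+b,& y=\delta .
\end{cases}
\end{equation}

\begin{theorem}[The Neumann problem]\label{strip}
Let $\Phi\in C^1(\R\times[0,\delta])$ be a real solution of \eqref{Neumann} such that
\begin{equation}\label{growth}
\sup_{0\le y\le\delta}|\Phi(x,y)|=o\big(\e^{\pi|x|/\delta}\big)\qquad\text{as }|x|\to\infty .
\end{equation}
Then $u:=\Phi(\cdot,\delta)$ is one of the solutions listed in Theorem~\ref{count}, and $\Phi(\cdot,y)=\frac{\sinh(yD)}{\sinh(\delta D)}u$.
\end{theorem}

\begin{Rq}
The theorem becomes false if $o$ is replaced by $O$ in \eqref{growth}. An example is given in the Appendix.
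\end{Rq}

\subsection{About the intermediate long wave equation}
Equation \eqref{ILW} models long internal waves in a stratified fluid of finite depth \cite{Jo77,KKD78}. It tends to the Benjamin--Ono equation as $\delta\to\infty$ and, after rescaling, to the Korteweg--de Vries equation as $\delta\to0$. We refer to \cite{Sa19} for a survey.

\subsubsection{Well-posedness results}
Global well-posedness for smooth data was proved in \cite{ABFS89}. It holds in $L^2$ on the line and on the circle \cite{IS25,CLOP24}, and in $H^s$, $s>-\frac12$, on the circle \cite{GL25}. Bounds that are uniform in time were obtained in \cite{HKV25} for $-\frac12<s\le0$.

\subsubsection{Integrability}
The Galilean symmetry removes the term $\delta^{-1}\p_xu$ from \eqref{ILW}. By the work of Kodama, Satsuma and Ablowitz \cite{KSA81}, the resulting equation $\p_tv=\p_x(Kv-v^2)$ is the compatibility condition of
\begin{equation}\label{linear}
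(D-v)\ph(\cdot-i\delta)=\rho\,\ph(\cdot+i\delta),\qquad i\p_t\ph=-\ph''+q\ph .
\end{equation}
Here $\ph$ and $q$ are holomorphic for $|\im z|<\delta$, the potential $q$ is built from $v$, and $\rho$ is a parameter. The first equation is a conjugated form of the eigenvalue problem for the Lax operators
\begin{equation}\label{Lax}
L_\eps:=D+\eps\,\e^{-2\delta D}-v,\qquad \eps=\pm1 .
\end{equation}
Up to normalization, $L_{+1}$ is the self-adjoint operator used in \cite{HKV25}. The direct scattering theory for decaying potentials was developed recently in \cite{PW26}.

\subsubsection{Earlier results on traveling waves}
The solitary wave \eqref{Sa} is due to Joseph \cite{Jo77}. The periodic waves appear in \cite{NM80,AFSS82,Pa92}, and their stability is studied in \cite{ACN17}. The results closest to ours are those of Albert and Toland \cite{AT94} and Albert \cite{Al95}, who proved that Joseph's wave is the only solitary wave. Both papers concern profiles that decay at infinity. We know of no earlier uniqueness theorem for \eqref{ILW} without decay, even among periodic profiles. In infinite depth, besides \cite{AT91,GK21}, we mention the classification of traveling waves for the Benjamin--Ono hierarchy in \cite{GH26}. Table~\ref{tab} summarizes the situation.

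\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Class of profiles & Benjamin--Ono & \eqref{ILW}\\
\hline
Decaying & \cite{AT91} & \cite{AT94,Al95}\\
Periodic & \cite{AT91,GK21} & Theorem~\ref{main}\\
Bounded & \cite{AT91} & Theorem~\ref{main}\\
\hline
\end{tabular}
\medskip
\caption{Classification results for traveling waves.}\label{tab}
\end{table}

Two further ingredients of the proof are borrowed. The matrix $T(\la)$ of Section~\ref{spectral} is the monodromy of a closed dressing chain in the spirit of \cite{VS93}. Darboux transformations that act as translations, and their link with the Weierstrass function, are discussed in \cite{FMRS02}. The passage from a one-gap spectrum to an elliptic potential is Hochstadt's theorem \cite{Ho65}, which we reprove in our setting by the trace formula for reflectionless potentials \cite{Cr89}. The main new step is the bound on the number of gaps.

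\subsection{Outline of the paper}
In Section~\ref{spectral}, we attach to a traveling wave a Schr\"odinger operator $H$ and show that its spectrum has finitely many gaps. Section~\ref{waves} treats the traveling waves in two stages. In Subsection~\ref{char}, the self-adjointness of $L_{\pm1}$ confines the argument of $\rho$ on the spectrum of $H$ to two values, and the maximum principle then excludes a second gap. In Subsection~\ref{formulas}, we derive the explicit formulas. Subsection~\ref{speed} contains the proof of Theorem~\ref{count}.

In these two sections the profile is assumed to belong to $C_b^\infty(\R)$. Section~\ref{regularity} shows, independently of them, that this assumption always holds. It ends with the proof of Theorem~\ref{strip}. Section~\ref{open} lists two open problems.

\section{\textbf{Spectral properties of the Lax operators}}\label{spectral}

Let $u\in C_b^\infty(\R)$ solve \eqref{profile}. The function $v:=u-\frac12(c-\delta^{-1})$ satisfies
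\begin{equation}\label{stat}
Kv=v^2-A,\qquad\text{where}\quad 4A+\delta^{-2}=c^2-4b .
\end{equation}
Let $\St:=\{z\in\C:|\im z|\le\delta\}$. We say that $f$ is holomorphic on $\St$ if it is smooth on $\St$ and holomorphic in the interior. For such $f$, we set
\[
f^\flat(x):=f(x-i\delta),\qquad f^\sharp(x):=f(x+i\delta),\qquad f^*(z):=\overline{f(\bar z)} .
\]

Each operator $L_\eps$ in \eqref{Lax} is the sum of a real Fourier multiplier and a bounded real potential. It is therefore self-adjoint on $L^2(\R)$, with domain $\{f\in L^2:(|\xi|+\e^{-2\delta\xi})\widehat f\in L^2\}$. Suppose that $f$ is holomorphic on $\St$ and that $f,f'$ are bounded in $L^2$ on the horizontal lines. By the Paley--Wiener theorem, $f^\flat$ belongs to this domain and
\begin{equation}\label{PW}
L_\eps f^\flat=(D-v)f^\flat+\eps f^\sharp .
\end{equation}
We now construct the second operator in \eqref{linear}.

\begin{lemma}\label{lemq}
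There is a bounded function $q$, holomorphic on $\St$ and real on $\R$, such that
\begin{equation}\label{qtrace}
q^\flat=iv'-v^2,\qquad q^\sharp=-iv'-v^2 .
\end{equation}
Consequently,
\begin{equation}\label{factor}
D^2+q^\flat=(D+v)(D-v),\qquad D^2+q^\sharp=(D-v)(D+v).
\end{equation}
\end{lemma}

\begin{proof}
For $|y|\le\delta$, define
\[
q(\cdot+iy):=-A-\frac{D\,\e^{-yD}}{\sinh(\delta D)}\,v .
\]
The symbol and its derivatives in $\xi$ and $y$ grow at most polynomially in $\xi$, uniformly in $y$. Since $v\in C_b^\infty$, the function $q$ is smooth and bounded on $\St$. It satisfies $\p_yq=i\p_xq$, and it is real on $\R$ because $\xi/\sinh(\delta\xi)$ is real and even. At $y=\mp\delta$ the multiplier equals $K\pm D$, so \eqref{qtrace} follows from \eqref{stat}. Expanding the products gives \eqref{factor}.
\end{proof}

For $\la\in\C$, let $\Sol(\la)$ be the two-dimensional space of solutions of
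\[
-\ph''+q\ph=\la\ph
\]
that are holomorphic on $\St$. Any solution on one horizontal line, including the two boundary lines, extends uniquely to an element of $\Sol(\la)$. The Wronskian $\Wr(\ph_1,\ph_2):=\ph_1\ph_2'-\ph_1'\ph_2$ is constant on $\St$, and $\ph\mapsto\ph^*$ maps $\Sol(\la)$ onto $\Sol(\bar\la)$. Put $Y_\ph:=(\ph,\ph')$. As $q$ is bounded,
\begin{equation}\label{gronwall}
|Y_\ph(z)|\le\e^{C|z-z'|}|Y_\ph(z')|,\qquad
|Y_\ph(x+iy)|^2\le C\int_x^{x+1}|\ph(s+iy')|^2\,ds,
\end{equation}
for $z,z'\in\St$ and $|y|,|y'|\le\delta$, with $C$ locally uniform in $\la$. Thus $\ph$ has the same decay on all horizontal lines.

By \eqref{factor}, the formula
\begin{equation}\label{defT}
(T\ph)^\sharp:=(D-v)\ph^\flat
\end{equation}
defines a linear map $T$ of $\Sol(\la)$ into itself. This is how the traveling wave equation links the two problems in \eqref{linear}. We write $T(\la)$ for the matrix of this map in the coordinates $Y_\ph(0)$. It is an entire function of $\la$. We set
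\[
\tau(\la):=\operatorname{tr}T(\la),\qquad \Delta(\la):=\tau(\la)^2+4\la .
\]

\begin{lemma}\label{lemT}
For all $\la\in\C$,
\begin{equation}\label{idT}
\det T(\la)=-\la,\qquad \overline{T(\bar\la)}=\tau(\la)\Id-T(\la).
\end{equation}
In particular, $\tau$ and $\Delta$ are real on $\R$, and $\Delta>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\ph_1,\ph_2\in\Sol(\la)$ and $f_j:=(D-v)\ph_j^\flat$. By \eqref{factor}, $Df_j=\la\ph_j^\flat-vf_j$. Hence
\[
f_1Df_2-f_2Df_1=\la(f_1\ph_2^\flat-f_2\ph_1^\flat)=-\la(\ph_1^\flat D\ph_2^\flat-\ph_2^\flat D\ph_1^\flat),
\]
which is the first identity. Conjugating \eqref{defT} gives $((T\ph)^*)^\flat=-(D+v)(\ph^*)^\sharp$. We apply $D-v$ and use \eqref{factor} to find $T((T\ph)^*)=-\bar\la\ph^*$. In matrix form, $\overline{T(\bar\la)}\,T(\la)=-\la\Id$. So $\overline{T(\bar\la)}$ is the adjugate of $T(\la)$ for $\la\neq0$, and by continuity for $\la=0$.
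\end{proof}

Let $H:=-\p_x^2+q$ on $L^2(\R)$, and let $\sigma$ be its spectrum. We recall some standard facts on Schr\"odinger operators with a bounded real potential; see \cite[Chapter~9]{Te14}, and \cite{CT73} for the exponential decay.

\begin{itemize}
\item For $\la\notin\sigma$, there are solutions $\ph_\pm\in\Sol(\la)$, unique up to a factor, that are square integrable at $\pm\infty$. They are linearly independent and can be chosen locally holomorphic in $\la$. They decay exponentially at $\pm\infty$, at a rate that is locally uniform in $\la$.
\item The resolvent has the kernel $G(x,y;\la)=\ph_+(x)\ph_-(y)/\Wr(\ph_+,\ph_-)$ for $x\ge y$.
\item The function $g(x,\la):=G(x,x;\la)$ has positive imaginary part for $\im\la>0$. It is positive for $\la<\min\sigma$ and strictly increasing in each gap, and $2\sqrt{-\la}\,g\to1$ as $\la\to-\infty$.
\item An isolated point $\la_0$ of $\sigma$ is a simple eigenvalue. Near $\la_0$, one can choose $\ph_+$ holomorphic in $\la$ and equal to the eigenfunction at $\la_0$. (Take $(\la_0-\la)(H-\la)^{-1}f$ to the right of the support of a suitable $f\in C_c^\infty$.)
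\end{itemize}

By \eqref{gronwall} and \eqref{defT}, $|Y_{T\ph}(x)|\le C|Y_\ph(x)|$ for all $x\in\R$. So $T$ preserves decay, and the Weyl solutions are eigenvectors of $T$:
\[
T\ph_\pm=\rho_\pm(\la)\ph_\pm,\qquad \la\notin\sigma .
\]
The functions $\rho_\pm$ are holomorphic on $\C\setminus\sigma$. Since $\ph_+^*$ is the Weyl solution at $\bar\la$, Lemma~\ref{lemT} gives
\begin{equation}\label{rho}
\rho_++\rho_-=\tau,\qquad \rho_+\rho_-=-\la,\qquad(\rho_+-\rho_-)^2=\Delta,\qquad \rho_-(\la)=\overline{\rho_+(\bar\la)} .
\end{equation}
In particular, $\rho_\pm=\frac12(\tau\pm\sqrt\Delta)$ extend continuously to each of the two closed half-planes.

\begin{prop}[Finite gap property]\label{finite}
Let $\la_0\in\R$.
\begin{enumerate}
\item[(i)] If $\Delta(\la_0)<0$, then $\la_0\notin\sigma$.
\item[(ii)] If $\Delta(\la_0)>0$, then $\la_0\in\sigma$. From either half-plane, $\rho_\pm$ and $\ph_\pm$ continue holomorphically to a neighborhood of $\la_0$. At $\la_0$, the continuation of $g$ is purely imaginary and nonzero, and that of $\ph_+$ is not square integrable at $+\infty$.
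\end{enumerate}
Consequently, $\sigma$ is the union of a half-line $\sigma_\infty\supset[0,\infty)$ and finitely many bounded components, which are intervals or points. The boundary values of $\rho_\pm$ on $\sigma$ are real.
\end{prop}

\begin{proof}
Suppose that $\Delta(\la_0)\ne0$. Near $\la_0$, the matrix $T(\la)$ has two distinct holomorphic eigenvalues and two independent holomorphic eigenvectors. They continue $\rho_\pm$ and $\ph_\pm$, hence also $G$. For real $\la$, the second identity in \eqref{idT} shows that
\[
T\ph=\rho\ph\quad\Longrightarrow\quad T\ph^*=(\tau-\bar\rho)\ph^* .
\]

If $\Delta<0$, the two eigenvalues are conjugate, so $\tau-\bar\rho=\rho$. Then $\ph_\pm$ are multiples of real solutions, and $G$ is real on an interval around $\la_0$. By Stone's formula, this interval does not meet $\sigma$.

If $\Delta>0$, the eigenvalues are real, so we may take $\ph_-=\ph_+^*$. The number $\Wr(\ph_+,\ph_+^*)$ is purely imaginary and nonzero. Hence $\ph_+$ has no real zero and $Y_{\ph_+}$ does not tend to $0$ at $+\infty$. By \eqref{gronwall}, $\ph_+$ is not square integrable there. Moreover, $g=|\ph_+|^2/\Wr(\ph_+,\ph_+^*)$ is purely imaginary and nonzero, which forces $\la_0\in\sigma$.

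It follows that $[0,\infty)\subset\sigma\subset\{\Delta\ge0\}$. The boundary points of $\sigma$ in $\R$ are zeros of the nonzero entire function $\Delta$, and they lie in $[\inf q,0]$. So there are finitely many of them.
\end{proof}

\section{\textbf{Traveling waves}}\label{waves}

\subsection{Spectral characterization}\label{char}
The aim of this subsection is the following result.

\begin{theorem}\label{onegap}
The spectrum $\sigma$ has at most one bounded component.
\end{theorem}

Let $e_0:=\min\sigma$ and $\Omega:=\C\setminus[e_0,\infty)$. The domain $\Omega$ is simply connected. By \eqref{rho}, the function $\rho_+$ is nonconstant and has no zero in $\Omega$. We call \textit{logarithm} any holomorphic function $\ell$ on $\Omega$ such that
\[
\rho_+=-\eps\,\e^{\ell}\qquad\text{for some }\eps\in\{1,-1\}.
\]
Thus the logarithms are the functions $\ell+in\pi$, $n\in\Z$. Given one of them, set
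\[
E:=-\frac{\ell(\la)}{2\delta},\qquad \psi(z):=\e^{iEz}\ph_+(z).
\]
The relation $T\ph_+=\rho_+\ph_+$ becomes
\begin{equation}\label{eig}
(D-v)\psi^\flat+\eps\psi^\sharp=E\psi^\flat .
\end{equation}
So $\psi^\flat$ is a formal eigenfunction of $L_\eps$. Note that $|\e^{iEx}|=\e^{x\im\ell/2\delta}$.

The next lemma says that $\psi$ remains square integrable at $+\infty$ when $\im\ell>0$, although this factor grows. We use the entire cutoff function
\[
\chi(z):=\frac1{\sqrt\pi}\int_{-\infty}^z\e^{-s^2}\,ds .
\]

\begin{lemma}\label{resolvent}
Let $\ell$ be a logarithm whose imaginary part vanishes somewhere in $\Omega$. Then, at every $\la\in\Omega$ with $\im\ell(\la)>0$,
\begin{equation}\label{res}
(\chi\psi)^\flat=(L_\eps-E)^{-1}r,\qquad r:=(D\chi^\flat)\psi^\flat+\eps(\chi^\sharp-\chi^\flat)\psi^\sharp .
\end{equation}
In particular, $\psi^\flat$ is square integrable at $+\infty$.
\end{lemma}

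\begin{proof}
The functions $D\chi^\flat$ and $\chi^\sharp-\chi^\flat$ have Gaussian decay at both ends, while $\psi$ grows at most exponentially by \eqref{gronwall}. So $r\in L^2(\R)$, and $r$ depends holomorphically on $\la$ whenever $\ph_+$ does.

Let $O$ be a connected component of $\{\la\in\Omega:\im\ell>0\}$. By assumption $O\neq\Omega$. Hence $O$ has a boundary point $\la_1\in\Omega$, and $\im\ell(\la_1)=0$. For $\la$ close to $\la_1$, the number $|\im E|$ is smaller than the decay rate of $\ph_+$. Then $\chi\psi$ and its derivative decay exponentially at both ends of $\St$. By \eqref{PW} and \eqref{eig},
\[
(L_\eps-E)(\chi\psi)^\flat=r .
\]
On $O$ we have $\im E<0$. Since $L_\eps$ is self-adjoint, $(L_\eps-E)^{-1}$ exists and is holomorphic on all of $O$. This proves \eqref{res} at the points of $O$ near $\la_1$.

Both sides of \eqref{res} are linear in $\ph_+$, so its validity does not depend on the normalization of $\ph_+$. For a locally holomorphic normalization, both sides are holomorphic in $\la$ with values in $L^2_{\rm loc}(\R)$. By analytic continuation, \eqref{res} holds throughout $O$.
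\end{proof}

Each logarithm extends continuously to each closed half-plane with the origin removed, because $\rho_+$ is continuous and nonzero there. Its imaginary part takes values in $\pi\Z$ on $\sigma\setminus\{0\}$. We show that only two consecutive values can occur.

\begin{prop}\label{phase}
There is a logarithm $\ell$ such that $\theta:=\im\ell$ satisfies
\[
\theta>-\pi\quad\text{in }\Omega,\qquad \theta(\la\pm i0)\in\{-\pi,0\}\quad\text{for all }\la\in\sigma\setminus\{0\}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} (Lower bound.) Let $\ell$ be any logarithm and fix $\la_*\in\Omega$. Suppose that $\im\ell$ is not bounded below. As $\Omega$ is connected, Lemma~\ref{resolvent} then applies at $\la_*$ to $\ell+in\pi$ for all large $n$. So $\e^{Nx}\ph_+$ is square integrable at $+\infty$ for every $N$, in contradiction with \eqref{gronwall}.

We may therefore choose $\ell$ such that $\inf_\Omega\theta\in[-\pi,0)$. Since $\theta$ is harmonic and nonconstant, $\theta>-\pi$ in $\Omega$.

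\smallskip
\textbf{Step 2.} (Upper bound on the spectrum.) Suppose that $\theta$ has a positive boundary value, from one of the half-planes, at some $\la_0\in\sigma\setminus\{0\}$. Then $\theta$ changes sign in $\Omega$, so Lemma~\ref{resolvent} applies to $\ell$. The boundary values of $\theta$ are locally constant on $\sigma\setminus\{0\}$, and the zeros of $\Delta$ are isolated. After moving $\la_0$ if necessary, we may thus assume that $\Delta(\la_0)>0$ or that $\la_0$ is isolated in $\sigma$.

In both cases, $\ph_+$ continues holomorphically to $\la_0$ as a nonzero solution. Moreover, $E$ tends to a limit $E_0$ with $\im E_0<0$. We pass to the limit in \eqref{res}: the left side converges locally uniformly, and the right side converges in $L^2(\R)$. So, at $\la_0$, the function $\psi^\flat$ is square integrable at $+\infty$. The same holds for $\ph_+$, since $|\e^{iE_0x}|\ge1$ for $x\ge0$.

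If $\Delta(\la_0)>0$, this contradicts Proposition~\ref{finite}(ii). If $\la_0$ is isolated, then $\ph_+\in L^2(\R)$. As $|\e^{iE_0x}|\le1$ for $x\le0$, the function $\psi^\flat$ is square integrable at $-\infty$ as well. By \eqref{gronwall}, \eqref{PW} and \eqref{eig}, it is an eigenfunction of the self-adjoint operator $L_\eps$ with the nonreal eigenvalue $E_0$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{onegap}]
Let $\ell$ and $\theta$ be as in Proposition~\ref{phase}.

\smallskip
\textbf{Step 1.} (A symmetric harmonic function.) By \eqref{rho}, $\rho_+(\la)\overline{\rho_+(\bar\la)}=-\la$. Therefore
\[
\theta(\la)-\theta(\bar\la)=\operatorname{Arg}(-\la),\qquad \la\in\Omega,
\]
where $\operatorname{Arg}$ is the principal argument. Indeed, the two sides are continuous, agree modulo $2\pi$, and vanish on $(-\infty,e_0)$. So the two boundary values of $\theta$ coincide on $(-\infty,0)$ and differ by $\pi$ on $(0,\infty)$. In particular, $\ell$ extends holomorphically across the gaps of $\sigma$. Define on $\C\setminus\sigma$
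\[
F(\la):=\ell(\la)-\overline{\ell(\bar\la)},\qquad \Theta(\la):=\im F(\la)=\theta(\la)+\theta(\bar\la).
\]
The function $F$ is holomorphic, and $\re F=\log|\rho_+/\rho_-|$. The function $\Theta$ is harmonic on $\C\setminus\sigma$, is invariant under $\la\mapsto\bar\la$, and extends continuously to $\C\setminus\{0\}$. It is bounded near $0$, because in each half-plane $\rho_+$ is given near $0$ by a nonzero convergent power series in $\sqrt\la$. By Proposition~\ref{phase},
\begin{equation}\label{Theta}
\Theta>-2\pi\ \text{ on }\C\setminus\sigma,\qquad \Theta\le0\ \text{ on }\sigma\setminus\{0\},\qquad \Theta=-\pi\ \text{ on }(0,\infty).
\end{equation}
(The first inequality remains strict in the gaps by the minimum principle for $\theta$.) On each bounded component $I$ of $\sigma$, the function $\Theta$ equals a constant $\Theta_I\in\{-2\pi,0\}$.

\smallskip
\textbf{Step 2.} (Behavior near a bounded component.) We claim that for each bounded component $I$ there are two open segments in $\C\setminus\sigma$, each with an endpoint on $I$, such that $\Theta>\Theta_I$ on the first and $\Theta<\Theta_I$ on the second.

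If $I$ is a point, then $F$ has a removable singularity there. It is not constant, since $\Theta_I\ne-\pi$. The claim follows from its Taylor expansion.

Suppose that $I$ is a nondegenerate interval. The boundary value of $\re F$ from above is continuous on $I$. It vanishes at the two endpoints, where $\Delta=0$ and $\rho_+=\rho_-$. At all but finitely many points of $I$ we have $\Delta>0$. There, $\rho_+$ and $\rho_-$ are distinct real numbers with product $-\la>0$, so $\re F\neq0$. Also, $F$ continues holomorphically across these points. Hence the derivative of $\re F$ along $I$ is positive at one such point and negative at another. By the Cauchy--Riemann equations, this derivative equals the upward normal derivative of $\Theta$. Two short vertical segments have the required property.

The claim and the first inequality in \eqref{Theta} show that $\Theta_I=0$ for every bounded component $I$.

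\smallskip
\textbf{Step 3.} (Conclusion.) Suppose that there are two bounded components, with $I_1$ to the left of $I_2$. Step 2 provides a segment issuing from $I_1$ on which $\Theta<0$. Let $U$ be the component of $\{\la\in\C\setminus\sigma:\Theta<0\}$ that contains it. On $U$, the harmonic function $\Theta$ is bounded and negative, and the complement of $U$ contains a half-line. The maximum principle for bounded functions, which allows the two exceptional boundary points $0$ and $\infty$ \cite[Theorem 3.6.9]{Ra95}, gives a point $\la_2\in\p U\setminus\{0\}$ with $\Theta(\la_2)<0$.

This point belongs to $\sigma$, since otherwise it would lie in $U$. By Step 2, it belongs to $\sigma_\infty$. Moreover, $\Theta<0$ on a disc centered at $\la_2$, and this disc meets $U$. We obtain a path $\Gamma$ from a point of $I_1$ to $\la_2$ that avoids $I_2\cup\{0\}$ and on which $\Theta\le0$. By the symmetry of $\Theta$, we may replace each point $\la$ of $\Gamma$ by $\re\la+i|\im\la|$, so that $\Gamma$ lies in the closed upper half-plane.

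Follow $\Gamma$, and return along its mirror image. Since $I_2$ lies between the two endpoints of $\Gamma$, this closed curve has winding number $-1$ around $I_2$. So $I_2$ lies in a bounded component $V$ of the complement of the curve. By \eqref{Theta}, the function $\max(\Theta,0)$ is subharmonic and bounded on $V\setminus\{0\}$, and it vanishes on $\p V$. Hence $\Theta\le0$ in a neighborhood of $I_2$. This contradicts Step 2.
\end{proof}

\subsection{Explicit formulas}\label{formulas}
Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice $\frac{2\pi}k\Z+2i\eta\Z$, and put $Z(z):=\zeta(z)-\frac k\pi\zeta(\frac\pi k)z$. We recall from \cite[\S\S23.8, 23.10]{DLMF} that
\begin{gather}
Z(z)=\frac k2\cot\frac{kz}2+2k\sum_{n\ge1}\frac{\sin(nkz)}{\e^{2nk\eta}-1},\qquad |\im z|<2\eta,\label{Zseries}\\
\big(Z(z_1)+Z(z_2)+Z(z_3)\big)^2=\wp(z_1)+\wp(z_2)+\wp(z_3)\quad\text{if }z_1+z_2+z_3=0.\label{addition}
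\end{gather}
Expanding the cotangent, we get for $|\im z|<\eta$
\begin{equation}\label{shifted}
Z(z+i\eta)=-\frac{ik}2+k\sum_{n\ge1}\frac{\sin(nkz)}{\sinh(nk\eta)},\qquad
\wp(z+i\eta)=\mathrm{const}-k^2\sum_{n\ge1}\frac{n\cos(nkz)}{\sinh(nk\eta)} .
\end{equation}

\begin{prop}\label{inverse}
Up to a real translation and an additive constant, $q$ is one of the functions
\[
0,\qquad -\frac{a^2}2\sech^2\frac{az}2\quad\Big(0<a<\frac\pi\delta\Big),\qquad 2\wp(z+i\eta)\quad(k>0,\ \eta>\delta).
\]
\end{prop}

\begin{proof}
Fix $x\in\R$. In the upper half-plane, $\arg g(x,\cdot)$ is a harmonic function with values in $(0,\pi)$. Its boundary values therefore determine $g(x,\cdot)$ up to a positive factor, and this factor is fixed by the behavior as $\la\to-\infty$. The boundary value is $0$ on $(-\infty,e_0)$. By Proposition~\ref{finite}, it is $\pi/2$ almost everywhere on $\sigma$. We shall also use the identity
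\begin{equation}\label{gode}
(\p_xg)^2-2g\,\p_x^2g+4(q-\la)g^2=1,
\end{equation}
which follows from $g=\ph_+\ph_-/\Wr(\ph_+,\ph_-)$.

If $\sigma=[e_0,\infty)$, then $g=\frac12(e_0-\la)^{-1/2}$, and \eqref{gode} gives $q=e_0$.

Otherwise, Theorem~\ref{onegap} gives $\sigma=[e_0,e_1]\cup[e_2,\infty)$ with $e_0\le e_1<e_2$. Since $g$ increases in the gap, there is $\mu(x)\in[e_1,e_2]$ such that $\arg g=\pi$ on $(e_1,\mu(x))$ and $\arg g=0$ on $(\mu(x),e_2)$. Hence
\[
g(x,\la)=\frac{\mu(x)-\la}{2\sqrt{R(\la)}},\qquad R(\la):=(e_0-\la)(e_1-\la)(e_2-\la).
\]
In particular $\mu$ is smooth, and \eqref{gode} becomes the polynomial identity
\[
(\mu')^2-2(\mu-\la)\mu''+4(q-\la)(\mu-\la)^2=4R(\la).
\]
Comparing the coefficients of $\la^2$, and then setting $\la=\mu$, we obtain
\[
q=e_0+e_1+e_2-2\mu,\qquad (\mu')^2=4R(\mu).
\]
Thus $\mu$ is real analytic. If it is not constant, then $\mu''=2R'(\mu)$, and $\mu$ is determined up to translation. For $e_0=e_1$, we find $\mu=e_1+\frac{a^2}4\sech^2\frac{a(x-x_0)}2$ with $a^2=4(e_2-e_1)$. For $e_0<e_1$, the function $\frac13(e_0+e_1+e_2)-\mu$ solves the Weierstrass equation with three distinct real roots and stays between the two smaller ones. It therefore equals $\wp(x-x_0+i\eta)$ for some $k,\eta>0$.

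These formulas for $q$ extend from $\R$ by analytic continuation. The poles nearest to the real axis lie at distance $\pi/a$ and $\eta$ respectively. Since $q$ is bounded on $\St$, this distance exceeds $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u(x-ct)$ be a traveling wave with $u$ admissible. By Proposition~\ref{reg} below, $u\in C_b^\infty(\R)$. By \eqref{qtrace},
\[
u'(x)=\im q(x-i\delta).
\]
For the three potentials of Proposition~\ref{inverse}, the right side is $0$, $S_a'$ and $P_{k,\eta}'$. The second case follows from $S_a(x)=-a\im\tanh\frac{a(x-i\delta)}2$, and the third from \eqref{shifted}. So $u$ has one of the stated forms.

A nonconstant profile has at most one speed. It remains to check that the functions in (i) and (ii) are traveling waves with the stated speeds. In view of \eqref{stat}, we must show that $Kv-v^2$ is constant for
\begin{equation}\label{vs}
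v=S_a+\frac a2\cot(a\delta)\qquad\text{and}\qquad v=P_{k,\eta}+m_{k,\eta}.
\end{equation}

The function $\Phi=a\sin(ay)/(\cosh(ax)+\cos(ay))$ is bounded and harmonic for $0\le y\le\delta$, and it vanishes at $y=0$. It satisfies $\p_y\Phi=\Phi^2+a\cot(ay)\Phi$. Hence $KS_a=S_a^2+a\cot(a\delta)S_a$, which settles the first case.

In the second case, put $z_\pm:=x+i\eta\pm i\delta$. By \eqref{Zseries} and \eqref{shifted},
\[
m_{k,\eta}=iZ(2i\delta),\qquad P_{k,\eta}=i\big(Z(z_-)-Z(z_+)\big).
\]
We apply \eqref{addition} to $(z_-,-z_+,2i\delta)$ and use \eqref{shifted} again:
\[
v^2=-\wp(z_-)-\wp(z_+)-\wp(2i\delta)=\mathrm{const}+2k^2\sum_{n\ge1}\frac{n\cosh(nk\delta)}{\sinh(nk\eta)}\cos(nkx).
\]
The last term is $KP_{k,\eta}$, and the proof is complete.
\end{proof}

\subsection{The speed and the period}\label{speed}

\begin{proof}[Proof of Theorem~\ref{count}]
The constant solutions are the real roots of $u^2-cu+b$. By Theorem~\ref{main}, the other solutions are the translates of $v+\frac12(c-\delta^{-1})$, where $v$ is one of the functions \eqref{vs} and the constant $A=v^2-Kv$ satisfies $4A+\delta^{-2}=d$.

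For the solitary wave, letting $x\to\infty$ gives
\[
4A+\delta^{-2}=\big(\delta^{-1}-a\cot(a\delta)\big)^2 .
\]
The map $a\mapsto\delta^{-1}-a\cot(a\delta)$ is an increasing bijection from $(0,\pi/\delta)$ onto $(0,\infty)$. So there is one solitary wave if $d>0$, and none otherwise.

For the periodic wave, taking the mean gives $4A+\delta^{-2}=4f(\eta)$, where
\[
f(\eta):=\langle P_{k,\eta}^2\rangle+\Big(m_{k,\eta}-\frac1{2\delta}\Big)^2,\qquad
\langle P_{k,\eta}^2\rangle=2k^2\sum_{n\ge1}\frac{\sinh^2(nk\delta)}{\sinh^2(nk\eta)} .
\]
Differentiating term by term, we find
\[
f'(\eta)=2k^2\sum_{n\ge1}\frac{n\sinh(2nk\delta)}{\sinh^2(nk\eta)}\Big[m_{k,\eta}-\frac1{2\delta}-k\tanh(nk\delta)\coth(nk\eta)\Big].
\]
Every bracket is negative. Indeed, $\coth s-\tanh s=2/\sinh(2s)<1/s$ for $s>0$, so
\[
m_{k,\eta}-\frac1{2\delta}<\frac k2\Big(\coth(k\delta)-\frac1{k\delta}\Big)<\frac k2\tanh(k\delta).
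\]
Hence $f$ is strictly decreasing on $(\delta,\infty)$. It tends to $+\infty$ as $\eta\to\delta$, and $4f(\eta)\to(k\coth(k\delta)-\delta^{-1})^2$ as $\eta\to\infty$. Thus the equation $4f(\eta)=d$ has one solution if $d>(k\coth(k\delta)-\delta^{-1})^2$, and none otherwise.
\end{proof}

The classification also identifies the periodic ground states.

\begin{corollary}
Let $k,r>0$ and $\alpha\in\R$. Consider the $\frac{2\pi}k$-periodic real functions of class $H^{1/2}$ with $\langle u\rangle=\alpha$ and $\langle(u-\alpha)^2\rangle=r^2$. Among them, the minimizers of the Hamiltonian $\langle\frac12u\M u-\frac13u^3\rangle$ are exactly the translates of $\alpha+P_{k,\eta}$, where $\eta$ is the unique solution of $\langle P_{k,\eta}^2\rangle=r^2$.
\end{corollary}

\begin{proof}
Minimizers exist, by the inequality $\|u\|_{L^3}^3\le C\|u\|_{H^{1/2}}\|u\|_{L^2}^2$ and the compactness of $H^{1/2}\subset L^3$. They are nonconstant and solve \eqref{profile} for some Lagrange multipliers $b,c$. By Theorem~\ref{main}, a minimizer $u$ is a translate of $\alpha+P_{jk,\eta}$ for some integer $j\ge1$. If $j\ge2$, then $u(x/j)$ satisfies the same constraints and has the same cubic term. Its quadratic term is strictly smaller, because the symbol of $\M$ is strictly increasing in $|\xi|$. Hence $j=1$. Finally, $\langle P_{k,\eta}^2\rangle$ decreases strictly from $+\infty$ to $0$ on $(\delta,\infty)$.
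\end{proof}

\section{\textbf{Remark on the regularity and the growth of $u$}}\label{regularity}

We now justify the assumption made at the beginning of Section~\ref{spectral}.

\begin{prop}\label{reg}
Every admissible solution of \eqref{profile} belongs to $C_b^\infty(\R)$.
\end{prop}

\begin{proof}
Put $\omega:=\pi/\delta$ and $N(s):=\int_\R|u(x)|\e^{-\omega|x-s|}dx$. By \eqref{adm}, $N$ is finite, and $N(s+n)\le\e^{\omega|n|}N(s)$. Fix $w\in C_c^\infty(\R)$ with $w\ge0$ and $w=1$ on $[0,1]$. Testing \eqref{profile} against $w(\cdot-s)$ gives
\[
\int_s^{s+1}u^2\,dx\le C\big(1+N(s)\big),
\]
with $C$ independent of $s$. By the Cauchy--Schwarz inequality,
\[
N(s)\le C\sum_{n\in\Z}\e^{-\omega|n|}\big(1+N(s+n)\big)^{1/2}\le C\big(1+N(s)\big)^{1/2}\sum_{n\in\Z}\e^{-\omega|n|/2}.
\]
So $N$ is bounded. Hence $u\in L^2_{\rm ul}$, where $L^p_{\rm ul}$ denotes the functions whose $L^p$ norms on unit intervals are uniformly bounded.

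In particular, the equation $Ku=h$, with $h:=u^2+(\delta^{-1}-c)u+b\in L^1_{\rm ul}$, holds in the sense of tempered distributions. The operator $K^{-1}=\tanh(\delta D)/D$ is the convolution with $\frac1\pi\log\coth\frac{\pi|x|}{4\delta}$. This kernel decays exponentially and belongs to $L^p$ for every finite $p\ge1$. Young's inequality gives $u\in L^4_{\rm ul}$. Then $h\in L^2_{\rm ul}$, and so $u\in L^\infty$. Finally, $K^{-1}$ has a smooth symbol of order $-1$. It maps $L^\infty$ into $C_b^{0,1/2}$, and $C_b^{j,1/2}$ into $C_b^{j+1,1/2}$ for every $j\ge0$. These spaces are algebras, so the result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strip}]
Let $W$ be smooth on $\R\times[0,\delta]$, compactly supported, and zero at $y=0$. Green's formula reads
\begin{equation}\label{Green}
\int_\R\big(W\p_y\Phi-\Phi\,\p_yW\big)(x,\delta)\,dx=-\iint\Phi\,(\p_x^2+\p_y^2)W\,dx\,dy .
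\end{equation}
First take $W=w(x-s)\sin\frac{\pi y}{2\delta}$, with $w$ as in the previous proof. The boundary condition and \eqref{growth} give $\int_s^{s+1}u^2\le C\e^{\pi|s|/\delta}$. Hence $\int_s^{s+1}|u|\le C\e^{\pi|s|/2\delta}$, and $u$ is admissible.

Next, let $w\in C_c^\infty(\R)$ be arbitrary, and let $W_0:=\frac{\sinh(yD)}{\sinh(\delta D)}w$ be its harmonic extension. It is the convolution of $w$ with the Poisson kernel
\[
\frac1{2\delta}\,\frac{\sin(\pi y/\delta)}{\cosh(\pi x/\delta)+\cos(\pi y/\delta)},
\]
so $|W_0|+|\nabla W_0|\le C\e^{-\pi|x|/\delta}$. Take $W=\kappa_n(x)W_0$ in \eqref{Green}, where $\kappa_n=1$ on $[-n,n]$, $\kappa_n=0$ outside $[-n-1,n+1]$, and $\kappa_n$ is bounded in $C^2$. By \eqref{growth}, the right side tends to $0$ as $n\to\infty$. We obtain
\[
\int_\R w\,\p_y\Phi(\cdot,\delta)\,dx=\int_\R u\,Kw\,dx .
\]
Thus $u$ solves \eqref{profile}, and Theorem~\ref{count} applies.

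The difference $\Phi-\frac{\sinh(yD)}{\sinh(\delta D)}u$ is harmonic, vanishes on both boundary lines, and satisfies \eqref{growth}. Its coefficient on $\sin(j\pi y/\delta)$, $j\ge1$, is a linear combination of $\e^{\pm j\pi x/\delta}$. By \eqref{growth}, all these coefficients vanish.
\end{proof}

\section{\textbf{Open problems}}\label{open}

1. When the two fluid layers have different finite depths, $K$ is replaced by a positive combination of $D\coth(\delta_1D)$ and $D\coth(\delta_2D)$ \cite{KKD78}. We know of no analogue of \eqref{factor} for this model. Is every bounded traveling wave still constant, solitary or periodic?

\smallskip
2. The finite-depth version of the equation studied in \cite{Ba23} is the intermediate nonlinear Schr\"odinger equation. Its profile equation also involves a Schr\"odinger operator whose potential is holomorphic in a strip. It would be interesting to know whether the argument of Subsection~\ref{char} classifies its bounded traveling waves.

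\section*{\textbf{Appendix}}

\textit{The growth condition \eqref{growth} cannot be weakened to $O(\e^{\pi|x|/\delta})$.} Consider the harmonic function
\[
\Phi(x,y):=\e^{\pi x/2\delta}\sin\frac{\pi y}{2\delta}-\frac\delta\pi\,\e^{\pi x/\delta}\sin\frac{\pi y}\delta .
\]
It vanishes at $y=0$. At $y=\delta$, we have $\Phi=\e^{\pi x/2\delta}$ and $\p_y\Phi=\e^{\pi x/\delta}=\Phi^2$. So $\Phi$ solves \eqref{Neumann} with $c=\delta^{-1}$ and $b=0$, and its trace is unbounded. This does not contradict Theorem~\ref{main}: the trace satisfies $Ku=0$, so it does not solve \eqref{profile}.

\end{document}
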